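\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Quintic surfaces with 18 cusps and a node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct quintic surfaces in $\mathbb P^3$ with $18$ ordinary cusps and
one node, and prove that this is optimal: the singular set of a normal complex
quintic with at least $18$ cusps is $18\mathsf A_2$ or
$18\mathsf A_2+\mathsf A_1$. We also show that the moduli space of quintics
with $18$ cusps has at least three connected components, one of them outside
the Barth--Rams family, and that the $18$ cusps never form a $3$-divisible
set. The examples are deformations of an explicit quintic with $15$ cusps and
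a triple point. No computer calculation is needed.
\end{abstract}

\section{Introduction}

How many singular points of a given type can a complex surface of degree five
in $\mathbb P^3$ have? For nodes (type $\mathsf A_1$) the answer is $31$
\cite{Beauville}. For cusps (type $\mathsf A_2$) the classical upper bound is
$20$, see \cite{Tan}. Rito found examples with $17$ cusps \cite{Rito}.
Borisov and Rito obtained a quintic with $18$ cusps and no other singularities,
by lifting a surface found by computer over a finite field \cite{BoRi}. With
Roulleau, they then excluded the singular set $20\mathsf A_2$ \cite{BRR}.

In this paper we determine the singular sets of the normal quintics with at
least $18$ cusps. They are exactly
\[
 18\mathsf A_2\qquad\text{and}\qquad 18\mathsf A_2+\mathsf A_1
\]
(Theorems~\ref{thm:bound} and~\ref{thm:node}). Thus a nineteenth singular
point can occur, it must be a node, and there is no twentieth.

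We also study the $3$-divisible sets of cusps on these surfaces. Such a set
has $12$, $15$ or $18$ elements \cite{Tan}, and Barth and Rams left open
whether $18$ occurs \cite{BRcodes}. We prove that it does not. This leaves
four possible cusp codes for a quintic with $18$ cusps, and we realize three
of them (Theorem~\ref{thm:codes}). In particular, there are quintics with $18$
cusps and no $3$-divisible set of $12$ cusps. These lie outside the
Barth--Rams family, in which the constructions of \cite{BoRi} take place. We
do not decide whether the fourth code occurs, nor the exact number of
components of the moduli space.

For the upper bound we use the determinant of the intersection form modulo
$3$, as in \cite{BRR}. The additional ingredient is that two $3$-divisible
sets of $12$ cusps cannot have eight points in common. This is proved by
applying the residue theorem to the contact curves of Barth and Rams.

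For the existence we use two classical facts. A quintic with a triple point is
birational to a double plane branched along an octic, and the branch curve of
a triple plane has cusps at the points of total ramification \cite{Miranda}.
We write down a triple plane whose branch octic has $15$ cusps and comes from
a quintic. The triple point is then deformed into three cusps and a node. This
last step rests on a vanishing theorem of Musta\c t\u a and Popa, and does not
give equations for the deformed surface.

Section~\ref{sec:versal} contains the deformation theory, and
Section~\ref{sec:code} the facts we need on the cusp code. The upper bound is
proved in Section~\ref{sec:BR}. The quintic with a triple point is constructed
in Section~\ref{sec:triple} and deformed in Section~\ref{sec:deform}.

\section{Independent deformation of the singular points}
\label{sec:versal}

We write $T_{3,3,4}$ for the singularity $x^3+y^3-3xyz+z^4=0$. A triple point
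is of this type if its tangent cone is an irreducible nodal cubic and the
quartic term of its equation does not vanish at the node \cite{AGV}.

\begin{proposition}
\label{prop:versal}
Let $S\subset\mathbb P^3$ be a normal quintic.
\begin{enumerate}
\item[(a)] If all singular points of $S$ are of type $\mathsf A_1$,
$\mathsf A_2$ or $T_{3,3,4}$, then the family of all quintics is a
simultaneous versal deformation of these points. The same holds for the
singular points of every quintic close to $S$.
\item[(b)] For any set of cusps of $S$, there is a small deformation of $S$
which keeps these cusps and smooths all other singular points.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be the Hodge ideal $I_1(\frac45S)$. It is trivial outside the singular
points of $S$. If $D$ is an effective $\mathbb Q$-divisor on $\mathbb P^3$ of
integral degree $d$ and with support $Z$, then
\[
 H^i\bigl(\mathcal O(\ell)\otimes\mathcal O(kZ)\otimes I_k(D)\bigr)=0
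 \qquad\text{for } i>0,\ \ell\ge d-4
\]
\cite[Variant~12.5]{MP1}. Hence $H^1(I(5))=0$, and the quintic forms surject
onto $\bigoplus_p\mathcal O_p/I_p$.

Let $f$ be a local equation at a singular point $p$. Modulo $f$, the ideal
$I_p$ equals the term $\widetilde V^{9/5}$ of the microlocal $V$-filtration
\cite[Theorem~A$'$]{MP2}. The filtration $V$ induced on
$\mathcal O_p/(\partial f)$ jumps at the spectral numbers of $f$, with their
multiplicities, and $fV^\beta\subset V^{\beta+1}$
\cite[(1), (1.2.6) and Proposition~1.4]{JKSY}.

The least spectral number is at most $3/2$, so $I_p\subset\mathfrak m_p$. For
a node or a cusp all spectral numbers are less than $9/5$. For $T_{3,3,4}$
they are
\[
 1,\ \tfrac54,\ \tfrac43,\ \tfrac43,\ \tfrac32,\ \tfrac53,\ \tfrac53,\
 \tfrac74,\ 2.
\]
Here $V^{9/5}$ has dimension one. It is spanned by $f$, because this
singularity is not weighted homogeneous and so $f\notin(\partial f)$. In all
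three cases $I_p\subset(f,\partial f)$. This proves the first assertion of
(a), and the second is openness of versality.

In (b), the locus where the chosen cusps persist is smooth at $S$, and it has
a tangent vector given by a quintic form which vanishes at no other singular
point. A curve in this direction smooths those points.
\end{proof}

In particular, the quintics with singular set $n\mathsf A_2+\nu\mathsf A_1$
form a smooth family with $40-2n-\nu$ moduli, if it is not empty. For weighted
homogeneous singularities, closely related vanishing results are due to Dimca
and Saito \cite{DS}.

\section{The cusp code and the intersection form}
\label{sec:code}

Let $S$ be a quintic whose singular points are $n$ cusps and possibly some
nodes. Let $H$ be the hyperplane class, $\widetilde S$ the minimal resolution,
and $E_i',E_i''$ the curves over the $i$-th cusp. The cusp code
$\mathcal C(S)\subset\mathbb F_3^n$ is the space of linear relations among the
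classes $E_i'-E_i''\in H^2(\widetilde S,\mathbb F_3)$. The supports of its
words are the $3$-divisible sets. It can be identified with
$H^1(S_{\rm reg},\mathbb F_3)$, and with the $3$-torsion of the class group of
$S$, the coordinates of a word being its local classes. By simultaneous
resolution, a word persists under every small deformation which keeps the
cusps in its support.

Non-zero words have weight $12$, $15$ or $18$ \cite[Theorem~4.3.1]{Tan}. By
Riemann--Roch, for a word $\chi$ the sheaf $\mathcal O_S(mH+\chi)$ has Euler
characteristic
\begin{equation}
\label{eq:RR}
 5+\tfrac52m(m-1)-\tfrac13\operatorname{wt}(\chi).
\end{equation}
In a ternary code of dimension $k$ whose support has $s$ elements, the weights
of the non-zero words, taken up to sign, add up to $3^{k-1}s$.

The following computation was made for $n=20$ in \cite[Section~3.1]{BRR}.

\begin{lemma}
\label{lem:lattice}
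Let $k=\dim\mathcal C(S)$. Let $N$ be the orthogonal complement of
$H,E_1',E_1'',\ldots,E_n',E_n''$ in $H^2(\widetilde S,\mathbb F_3)$, modulo
its radical. Then
\[
 \dim N=52-3n+2k,\qquad \det N=(-1)^{n-k+1}.
\]
\end{lemma}

\begin{proof}
The lattice $H^2(\widetilde S,\mathbb Z)$ is unimodular of signature $(9,44)$,
so its reduction has dimension $53$ and determinant $1$. The classes $H$ and
$E_i'+E_i''$ are pairwise orthogonal, with squares $-1$ and $1$ modulo $3$. In
their orthogonal complement the classes $E_i'-E_i''$ span a totally isotropic
subspace of dimension $n-k$. This splits off $n-k$ hyperbolic planes, each of
determinant $-1$, and what remains is $N$.
\end{proof}

\section{Four Barth--Rams decompositions}
\label{sec:BR}

Let $S=\{F=0\}$ be a quintic with only cusps, and let $\chi$ be a word of
weight $12$. We call the points of its support the cusps of $\chi$. By
\cite[Proposition~1.1, Lemma~2.1 and proof of Theorem~2.1]{BReq}, there are
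non-zero sections $\alpha$ of $H+\chi$ and $\beta$ of $H-\chi$, and the forms
$A,B,C$ which restrict to $\alpha^3,\beta^3,\alpha\beta$ satisfy
\begin{equation}
\label{eq:BR}
 AB-C^3=wF,\qquad A=a^3+wq,\quad B=b^3+wr,\quad C=ab+w\ell.
\end{equation}
Here $q,r$ are quadratic forms and $w\neq0,a,b,\ell$ are linear forms, with
$a,b$ non-zero modulo $w$. We call the decomposition \emph{degenerate} if
$a,b,w$ are linearly dependent. For general data, \eqref{eq:BR} defines a
quintic with $12$ cusps in $V(A,B,C)$.

\begin{lemma}
\label{lem:local}
Let $p$ be a common zero of $\alpha$ and $\beta$ which is not a cusp of
$\chi$. Then $S$ is smooth at $p$, with tangent plane $\{w=0\}$. The Taylor
expansion of $w|_S$ at $p$ is $c_1\alpha^3+c_2\beta^3$ up to terms of order
at least $4$, with constants $c_1,c_2\ne0$.
\end{lemma}

\begin{proof}
Near $p$ we extend $\alpha,\beta$ to functions on $\mathbb P^3$ and write
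$A=\alpha^3+fF$, $B=\beta^3+gF$, $C=\alpha\beta+hF$. Then
\[
 w=fgF+g\alpha^3+f\beta^3-h(3\alpha^2\beta^2+3h\alpha\beta F+h^2F^2).
\]
So $w(p)=0$ and $0\ne dw=fg\,dF$ at $p$, which gives all the assertions.
\end{proof}

\begin{proposition}
\label{prop:four}
The code $\mathcal C(S)$ has no $2$-dimensional subcode whose non-zero words
all have weight $12$.
\end{proposition}

The proof occupies the next three subsections. Suppose that such a subcode
exists. Its support has $16$ points, and by Proposition~\ref{prop:versal} we
may assume that $S$ has no other singularities. Each non-zero word $\psi$
vanishes on a set $N_\psi$ of four cusps, and these four sets partition the
cusps. Thus, if $\chi,\psi$ are independent, then $\psi$ agrees with each of
$0,\chi,-\chi$ at four cusps of $\chi$.

\subsection{Reduction to a non-degenerate decomposition}

\begin{lemma}
\label{lem:nondeg}
After an equisingular deformation of $S$, some word has a non-degenerate
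decomposition.
\end{lemma}

\begin{proof}
Suppose that all decompositions are degenerate. The \emph{axis} of a cusp is
the singular line of its tangent cone. It meets $S$ with multiplicity exactly
$3$ at the cusp, so distinct cusps have distinct axes.

For each $\chi$ we have $F=a^3Q+wg$, with forms $Q,g$ of degrees $2,4$. The
singular points of $S$ on the line $\Phi_\chi=\{a=w=0\}\subset S$ are the
zeros of $g$. At each of them the axis is $\{w=dg=0\}$, and it differs from
$\Phi_\chi$. Hence these zeros are simple, and by Lemma~\ref{lem:local} they
are four cusps of $\chi$. The points of $V(A,B,C)$ outside $\{w=0\}$ are
singular on $S$. So $\Phi_\chi$ is the only curve in $V(A,B,C)$, and therefore
the only line through four cusps of $\chi$.

If $\Phi_\chi$ contains some $N_\psi$, it is the line of all words other than
$\pm\psi$. Then $\Phi_\psi$ is the line of $\pm\psi$ only, and contains none
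of the four sets. So we may choose $\chi$ such that $\Phi_\chi$ contains none
of them. Then some $N_\psi$ has exactly two or three points on $\Phi_\chi$.
Its other points lie on $\{C=0\}$, hence outside $\{w=0\}$.

Let $Z$ be the singular subscheme of $S$ along $N_\psi$. It has length $8$,
and consists of the four points with the directions of their axes. If two of
the points are on $\Phi_\chi$, the part of $Z$ in $\{w=0\}$ imposes $4$
conditions on conics, and the rest imposes at least $3$ on linear forms. If
three are, these numbers are $5$ and $2$. So $Z$ imposes at least $7$
conditions on quadrics.

Now take the decomposition \eqref{eq:BR} of $\psi$, and vary
$a,b,\ell,q,r$. For general nearby data there are $12$ cusps in $V(A,B,C)$.
By Lemma~\ref{lem:local} they lie near the cusps of $\psi$, one near each. So
the cusps of $\psi$ persist for all nearby data.

The persistence of $N_\psi$ is expressed by eight equations. The variation of
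$F$ with $q,r$ is $B\dot q+A\dot r$, and by Lemma~\ref{lem:local} some linear
combination of $A,B$ vanishes nowhere on $N_\psi$. So the eight equations have
rank at least $7$ with respect to $q,r$. Their solution set is therefore cut
out by one equation in a manifold which submerses onto the space of
$(a,b,\ell)$. Degeneracy has codimension $2$ in that space, so there are
non-degenerate solutions.

For such a solution $V(A,B,C)$ is finite, so the divisor of $A$ on the new
surface is $3\Delta$ for some $\Delta$. As $A$ is not a cube, $\Delta-H$ is a
non-zero word, and the decomposition belongs to it.
\end{proof}

\subsection{The contact curves}

Fix $\chi$ as in Lemma~\ref{lem:nondeg}. For each non-zero word $\psi$ choose
a non-zero section $s_\psi$ of $H+\psi$, with divisor $\Delta_\psi$, such that
$s_\chi=\alpha$ and $s_{-\chi}=\beta$. We regard them as canonical sections on
the smooth $(\mathbb Z/3)^2$-cover $X\to S$ defined by the code. Put
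\[
 \Delta=\Delta_\chi,\qquad \Delta'=\Delta_{-\chi},\qquad o=\{a=b=w=0\}.
\]
The set $\Delta\cap\Delta'$ consists of $o$ and the cusps of $\chi$. At such a
cusp other than $o$, the functions $A,B,C$ are local coordinates, so the local
intersection number is $1/3$. Since $\Delta\cdot\Delta'=5$, there are two
cases:
\begin{enumerate}
\item[(I)] $o$ is a smooth point of $S$, and $(\Delta\cdot\Delta')_o=1$;
\item[(II)] $o$ is a cusp of $\chi$, and $(\Delta\cdot\Delta')_o=4/3$.
\end{enumerate}

Define a rational section $\gamma$ of $2H+\chi$ by the first of the equations
\begin{equation}
\label{eq:gamma}
 w\gamma=a\beta^2-b^2\alpha,\qquad
 b\gamma=r\alpha-\ell\beta^2,\qquad
 a^2\gamma=\ell(2ab+w\ell)\alpha-q\beta^2.
\end{equation}
The other two follow from \eqref{eq:BR}. They show that $\gamma$ is regular
outside $o$, hence everywhere. Interchanging $(\chi,\alpha,a,q)$ with
$(-\chi,\beta,b,r)$ gives a section $\delta$ of $2H-\chi$. The next two lemmas
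also hold after this interchange.

\begin{lemma}
\label{lem:rigid}
Let $\psi$ be independent of $\chi$, and write $\Delta_\psi-\Delta=G'-G$, with
$G,G'$ effective and without common components. Then
$(G\cdot\Delta')_o\ge2/3$.
\end{lemma}

\begin{proof}
Note that $G\ne0$, and that $G,G'$ are numerically equivalent. If the
assertion fails, $G$ meets $\Delta'$ only at cusps of $\chi$, with local
number $1/3$ at each. So $G$ is reduced, and a component of degree $d$
contains $3d$ of these cusps. At each of them $G$ has one branch and the same
local class as $\chi$.

Over such a cusp $\beta$ is a coordinate on the preimage of $G$ in $X$, and
$\gamma$ vanishes on it to order at least $2$, because it has the character of
$\beta^2$. So $\gamma/\beta^2$ is a constant $c$ on each component of $G$. By
\eqref{eq:gamma}, this component lies in the line or plane
\[
 \Lambda_c=\{a-cw=\ell+cb=0\}\subset\{C=0\}.
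\]
Distinct $\Lambda_c$ can meet only at $o$. Hence a connected component $G_0$
of $G$ lies in a single $\Lambda_c$.

We have $G_0^2=G_0\cdot G'\ge0$. A line through $j$ cusps has square
$-3+2j/3$, and $j\le4$. Thus $d=\deg G_0\ge2$, and $\Lambda_c$ is a plane. It
cuts on $S$ a divisor $G_0+R\le\Delta+\Delta'$. Now $\Delta+\Delta'$ is
reduced near the cusps of $\chi$ other than $o$, so $R$ and $G_0$ have no
common component. As $G_0+R$ is Cartier, $R$ passes through the $3d$ cusps of
$\chi$ on $G_0$. Hence $G_0^2=d-G_0\cdot R\le0$.

It follows that $G_0$ is disjoint from $G'$. Then
$\Delta_\psi=\Delta-G+G'$ is Cartier at $3d\ge6$ cusps, whereas $N_\psi$ has
four points.
\end{proof}

\begin{lemma}
\label{lem:edge}
Let $\psi,\psi'$ be independent words with $\psi+\psi'=\chi$. Suppose that
$s_\psi s_{\psi'}=\lambda\beta^2+m\alpha$, with $\lambda$ a constant and $m$ a
linear form.
\begin{enumerate}
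\item[(a)] If $\lambda\ne0$, then $(\Delta_\psi\cdot\Delta)_o$ and
$(\Delta_{\psi'}\cdot\Delta)_o$ have integral part $1$.
\item[(b)] If $\lambda=0$, then $\Delta=G_1+G_2$ with
$0\le G_1\le\Delta_\psi$, $0\le G_2\le\Delta_{\psi'}$ and
$(G_i\cdot\Delta')_o\ge2/3$. In particular, the curve $\{\alpha=0\}\subset X$
is singular over $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the divisors $\Delta_\psi+\Delta_{\psi'}$ and $2\Delta'$ have the same
local intersection numbers with $\Delta$. So
$(\Delta_\psi\cdot\Delta)_p<1$ for all $p\ne o$. At the cusps of $\chi$ the
fractional parts of these numbers are $0,\frac13,\frac23$, four times each,
and $\Delta_\psi\cdot\Delta=5$. This leaves $1$ for the integral part at $o$.
In (b) we have $\Delta\le\Delta_\psi+\Delta_{\psi'}$, and
Lemma~\ref{lem:rigid} applies to $\psi$ and to $\psi'$.
\end{proof}

\subsection{The residue argument}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
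If $q(o)=r(o)=0$, then $F$ is singular at $o$ with quadratic part of rank at
most one, which is impossible. So we may assume $r(o)\ne0$. Then
$\{\beta=0\}\subset X$ is smooth over $o$. This is clear in case (I), and in
case (II) it follows from $dB(o)\ne0$.

Call a section \emph{special} if its divisor meets $\Delta'$ at $o$ with local
number at least $1$, possibly infinite. Thus $\alpha,\beta,b$ are special. On
$\Delta'$ we have $b\gamma=r\alpha$ and $b^2\delta=-r\alpha^2$, so $\gamma$
and $\delta$ are not special. By \eqref{eq:RR} and Kodaira vanishing on $X$,
we have $h^0(2H\pm\chi)=6$. Therefore the special sections of $2H+\chi$ are
exactly the sections $\lambda\beta^2+m\alpha$, and those of $2H-\chi$ are the
sections $\lambda\alpha^2+m\beta$.

The six words independent of $\chi$ are the vertices of a hexagon, in which
$\psi,\psi'$ are joined if $\psi+\psi'=\pm\chi$. Call $\psi$ special if
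$s_\psi$ is. Lemma~\ref{lem:edge}, or its version for $-\chi$, applies to
every edge with a special end.

There is a special vertex. Indeed, $P=s_\psi s_{\psi+\chi}s_{\psi-\chi}$ is an
invariant section of $3K_X$ which vanishes over all cusps. The residues of the
invariant $2$-form $P/(\alpha\beta)$ at the points of $\{\alpha=\beta=0\}$ add
up to zero \cite[Chapter~5]{GH}. They vanish over the cusps other than $o$,
hence also over $o$. In case (I) this gives $P(o)=0$. In case (II), $\alpha$
has order $4$ on the curve $\{\beta=0\}$, and the factors of $P$ have orders
congruent to $0,1,2$ modulo $3$. The vanishing of the residue means that $P$
has order greater than $3$. In both cases one of the factors is special.

\smallskip
\emph{Case} (I). Lemma~\ref{lem:edge}(b) cannot occur. Going around the
hexagon, we find that all six curves $\Delta_\psi$ pass through $o$,
transversally to $\Delta$ and to $\Delta'$. Apply Lemma~\ref{lem:local} at $o$
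to $\chi$ and to $\psi$. The binary cubic $c_1(d\alpha)^3+c_2(d\beta)^3$ is
then a combination of $(ds_\psi)^3$ and $(ds_{-\psi})^3$. Comparing Hessians,
we see that $ds_\psi\,ds_{-\psi}$ is proportional to $d\alpha\,d\beta$. This
contradicts transversality.

\smallskip
\emph{Case} (II). Label each vertex by its local class at $o$, normalized so
that $\chi$ has class $1$. The label is congruent to
$3(\Delta_\psi\cdot\Delta')_o$ modulo $3$. Since $\{\beta=0\}$ is smooth over
$o$, speciality passes along the three edges with sum $-\chi$.

Two of the edges with sum $\chi$ have ends labelled $0$ and $1$. Suppose that
one of them has a special end. In Lemma~\ref{lem:edge}(a), the curve labelled
$0$ would meet $\{\alpha=0\}$ on $X$ with multiplicity $3$ at a point over
$o$. But both curves would be singular there, so this multiplicity is at least
$4$. Hence we are in Lemma~\ref{lem:edge}(b). Both ends then meet $\Delta'$ at
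$o$ with local number at least $2/3$, and by their labels they are special.

These five edges connect all six vertices, so all vertices are special. For
the word $\psi$ with $o\in N_\psi$, both $s_\psi$ and $s_{-\psi}$ then vanish
at $o$. This contradicts Lemma~\ref{lem:local}.
\end{proof}

\subsection{The upper bound}

\begin{theorem}
\label{thm:bound}
Let $S\subset\mathbb P^3$ be a normal quintic with at least $18$ cusps. Then
its singular set is $18\mathsf A_2$ or $18\mathsf A_2+\mathsf A_1$. The list
of weights of the non-zero words of $\mathcal C(S)$, up to sign, is one of
\[
 (12),\qquad(15),\qquad(12,12,12,15),\qquad(12,12,15,15),
\]
and it is one of the last two if $S$ has a node. In particular, the $18$ cusps
are not $3$-divisible.
\end{theorem}

\begin{proof}
Choose $n=19$ cusps if $S$ has that many, and all $n=18$ otherwise. Let $S'$
be a small deformation which keeps them and smooths the other singular points,
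and let $k=\dim\mathcal C(S')$.

We claim that $k\le2$. A $3$-dimensional subcode gives a projective plane with
$13$ points, whose weights add up to at most $9\cdot19=13\cdot12+15$. So the
set $\mathcal B$ of points of weight greater than $12$ has at most five
elements. It meets every line by Proposition~\ref{prop:four}, and it contains
no line because $4\cdot15>3\cdot19$. Take a line with $t\ge2$ points of
$\mathcal B$, and a point on it outside $\mathcal B$. The other three lines
through this point give $|\mathcal B|\ge t+3$. So $\mathcal B$ consists of five
points, no three collinear. Such a set meets only $10$ lines, a contradiction.

Lemma~\ref{lem:lattice} now gives $n=18$. Moreover, either $k=1$ and $N=0$, or
$k=2$ and $N$ is a plane of determinant $-1$. The Milnor lattices of the
smoothed points map to $N$, preserving intersection numbers modulo $3$. An
isolated hypersurface singularity other than $\mathsf A_1$ and $\mathsf A_2$
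is adjacent to $\mathsf A_3$, and would give a non-degenerate subspace of
dimension $3$. Two nodes would give a plane of determinant $1$. So $S$ has at
most one further singular point, it is a node, and in this case $k=2$. Also
$\mathcal C(S)=\mathcal C(S')$.

Suppose that a word has weight $18$, and let $X\to S'$ be its smooth triple
cover. By \eqref{eq:RR} with $m=0$, we have $q(X)\ge2$. Since $q(S')=0$, the
group $H_1(X,\mathbb Z)$ modulo torsion is a free module of rank $q(X)$ over
the Eisenstein integers, and its coinvariants are $\mathbb F_3^{q(X)}$. The
deck group has fixed points, so
$\pi_1(S'_{\rm reg})=\pi_1(X)\rtimes\mathbb Z/3$. This gives $k\ge3$, a
contradiction.

Finally, for $k=2$ the four weights add up to at most $54$, and they are not
all equal to $12$.
\end{proof}

\section{A quintic with 15 cusps and a triple point}
\label{sec:triple}

\subsection{The equation}

Let $\mu$ be a parameter and put $\kappa=1+3\mu+3\mu^2$. We assume
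$\kappa(1-\mu)\ne0$. The nodal cubic $E=\{f_3=0\}$, where
$f_3=y^3-\kappa x^3-xyz$, is parametrized by
\[
 (x,y,z)=(\zeta,\zeta^2,\zeta^3-\kappa).
\]
A polynomial in $\zeta$ of degree at most $3k$ comes from a form of degree $k$
if and only if its constant term is $(-\kappa)^k$ times the coefficient of
$\zeta^{3k}$. For $k\le2$ this form is unique. Set
\[
\begin{aligned}
 g_1&=3(1-\mu)\zeta-2\kappa\xi,\\
 g_2&=2(\xi-1)\zeta+3,\\
 g_3&=\xi\zeta(\zeta-2\mu)^3+(1-\mu)\bigl(3\zeta^2-9\mu\zeta+\kappa(1-\xi)\bigr).
\end{aligned}
\]
These polynomials are linear in $\xi$. Their constant terms in $\zeta$ are
multiples of the leading coefficients of $g_3,g_1,g_2$ respectively, and the
three factors have product $\kappa^2$. Hence $g_1g_2g_3$ comes from
\[
 Q(\xi)=Q_3\xi^3+Q_2\xi^2+Q_1\xi+Q_0,
\]
where the $Q_i$ are quadratic forms in $x,y,z$.

Denote by $[\,,]$ the resultant with respect to $\xi$. The product
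$[g_1,g_2][g_2,g_3][g_3,g_1]$ is invariant under cyclic permutations and
quadratic in each $g_i$. So it comes from a quartic form $f_4$. The
discriminant $D$ of the cubic $Q$ is an octic form, equal to $f_4^2$ on $E$.
We write $D=f_4^2-f_3f_5$ and define
\[
 S_0=\{t^2f_3+2tf_4+f_5=0\}\subset\mathbb P^3.
\]
Over the node of $E$ the roots of $Q$ are $0,1,\infty$, so $f_4\ne0$ there.
Therefore $S_0$ has a singularity $T_{3,3,4}$ at $x=y=z=0$.

We call a point of the plane \emph{total} if the binary cubic $Q$ is a cube
there, possibly zero.

\subsection{The singular conics}

\begin{lemma}
\label{lem:conics}
For all but finitely many $\mu$, the determinant of the conic $Q(\xi)$ has
degree $9$ in $\xi$ and three triple roots. The corresponding conics have rank
two, and their vertices are neither total nor on $E$.
\end{lemma}

\begin{proof}
Assume $\mu\ne0,\frac12$, and put
\[
 d=\tfrac32(1-\mu)+\tfrac23\kappa\xi(\xi-1),\qquad e=8\mu^3\xi/d,\qquad
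 g_0=\xi\zeta+(1-\mu)(\xi-1).
\]
Expanding the right-hand sides, one checks that
\begin{align}
 g_3&=\bigl(\xi\zeta^2+e\xi\zeta+\tfrac32(1-\mu)\bigr)
      \bigl(\zeta^2-(6\mu+e)\zeta-\tfrac23\kappa(\xi-1)\bigr)\notag\\
    &\qquad+\zeta^2(d+4\mu^2\xi)^3/d^2,\label{eq:first}\\
 g_3&=g_0\bigl((\zeta-2\mu)^3+(1-\mu)(3\zeta-9\mu)\bigr)\notag\\
    &\qquad-(1-\mu)(\xi-1)(\zeta+1-2\mu)^3.\label{eq:second}
\end{align}
Multiply the first quadratic factor in \eqref{eq:first} by $g_1$, and the
second by $g_2$. Both products come from linear forms. So $Q$ is a product of
two linear forms modulo $(d+4\mu^2\xi)^3$.

Next, $\xi(\zeta+1-2\mu)=g_0+(1-\mu-\mu\xi)$. By \eqref{eq:second}, $g_0$
divides $g_3$ modulo $(1-\mu-\mu\xi)^3$. The product $g_0g_1g_2$ comes from a
linear form, hence so does the quotient $g_3/g_0$. We conclude that $\det Q$
is divisible by
\[
 (d+4\mu^2\xi)^3\qquad\text{and by}\qquad(1-\mu-\mu\xi)^3.
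\]

The remaining assertions are Zariski open in $\mu$, and we check them for
$\mu=-1$. Then
\[
 Q_3=-4\bigl(z(2x+y)+(3x+2y)^2\bigr),\qquad
 Q_0=12(25x^2-9xy-3y^2-3xz).
\]
The conic $Q_3$ is smooth, so $\det Q$ has degree $9$. Its roots are $-2$ and
the two roots of $2\xi^2+10\xi+9$. They all lie in the interval $(-6,0)$. The
factorizations above give the following data.
\[
\begin{array}{c|c|c}
 &\xi=-2&2\xi^2+10\xi+9=0\\ \hline
 \text{lines}&x+19y+6z&3z+(6-\xi)y-(4\xi+10)x\\
 &3y+z&21z+(66-3\xi)y-(26\xi+58)x\\
 \text{vertex}&(1,-1,3)&(6,-3,7\xi+26)\\
 f_3&1&126\xi+225\\
 Q_3&-16&-252(\xi+6)\\
 Q_0&264&756(9-2\xi)
\end{array}
\]
So the lines are distinct and the vertices are not on $E$. At a total vertex
we would have $Q_0=-\xi^3Q_3$. This is impossible, since $\xi<0$ and
$Q_3<0<Q_0$.
\end{proof}

\subsection{The total points}

\begin{proposition}
\label{prop:S0}
For all sufficiently small $\mu\ne0$, the singular points of the octic
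$\{D=0\}$ are $15$ ordinary cusps. None lies on $E$, and exactly $12$ are
total. The singular set of $S_0$ is $15\mathsf A_2+T_{3,3,4}$.
\end{proposition}

\begin{proof}
We first take $\mu=0$. In the variables $s=2\xi-1$, $u=x+y$, $v=y-x-z$, we
have
\[
\begin{aligned}
 2Q={}&uv\,s^3-(2u^2+2v^2+5vz)s^2+u(2v+12z)s\\
      &+8u^2-19v^2-28vz-12z^2.
\end{aligned}
\]
The first three coefficients vanish together only at $p_0=\{u=v=0\}$ and at
$\{u=2v+5z=0\}$, where the last one is non-zero. So $Q$ defines a morphism
$\mathbb P^2\to\mathbb P^3$, and the total points form the preimage of a
twisted cubic.

At any other total point we may take $v=4$. If $r$ is the triple root, then
\[
 z=r^2-\tfrac23,\qquad u^2-6ru+10z+16=0,\qquad
 r(r^2+12)u=3(z^2+16z+36).
\]
Eliminating $u$ and $z$ gives
\[
 9r^8+300r^6+3888r^4+23232r^2+53824=0.
\]
This polynomial is prime to $r(r^2+12)$, and it is squarefree, as one sees
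modulo $5$. So there are ten total points. The scheme they form has length
$4\cdot3=12$.

At $p_0$ put $z=1$ and $\sigma=1/s$, and give $u,\sigma,v$ the weights
$1,1,2$. The leading part of the cubic is
\[
 uv-(2u^2+5v)\sigma+12u\sigma^2-12\sigma^3.
\]
The equations of the total points have weighted orders at least $2$ and $3$,
so $p_0$ has length at least $3$. Hence it has length exactly $3$, and the
other nine points are reduced. The discriminant of the leading part is
\[
 48(-125v^3+114v^2u^2-36vu^4+4u^6),
\]
which has no multiple factor. So the double plane branched along $D$ has a
simple elliptic singularity $\widetilde{\mathsf E}_8$ over $p_0$.

No total point lies on $E$. We have seen this for the node. Elsewhere
$g_1=g_2=0$ implies $3\zeta^2-2\zeta+3=0$, and then
$g_3=3(\zeta^3+1)^2/(2\zeta)\ne0$.

Now let $\mu\ne0$ be small. The $Q_i$ still have no common zero, and no total
point lies on $E$. Nine total points are reduced, and the others are close to
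$p_0$, with lengths $k_i$ adding up to $3$. By Lemma~\ref{lem:conics}, the
singular points of the triple plane
\[
 T=\{Q=0\}\subset\mathbb P^1\times\mathbb P^2
\]
are three cusps, lying over the three vertices. Near a double root which is
not triple, $T$ is the double cover branched along $D$. So the only non-total
singular points of the octic are three ordinary cusps.

Over a total point $T$ is smooth. Its local equation is
$\xi^3+f\xi+g=0$ with $dg\ne0$. If the point has length $k$, the octic
$4f^3+27g^2=0$ has a singularity $\mathsf A_{3k-1}$. In particular, the nine
reduced points are cusps.

As $\mu\to0$, the root $\xi=(1-\mu)/\mu$ tends to $\infty$, so its vertex
tends to the vertex $p_0$ of $uv=0$. Thus $\widetilde{\mathsf E}_8$ deforms to
$\mathsf A_2+\sum\mathsf A_{3k_i-1}$. Its Milnor lattice has rank $10$ and a
radical of rank $2$, so
\[
 2+\sum(3k_i-1)\le8.
\]
This forces $k_1=k_2=k_3=1$, and the octic has $15$ cusps.

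Finally,
$f_3\cdot(t^2f_3+2tf_4+f_5)=(tf_3+f_4)^2-D$, so $S_0$ is isomorphic to the
double plane where $f_3\ne0$. A singular point of $S_0$ with $f_3=0$, other
than the triple point, would satisfy $f_4=f_5=0$. It would give a singular
point of the octic on $E$, and there is none.
\end{proof}

\section{Deforming the triple point}
\label{sec:deform}

Fix $\mu$ as in Proposition~\ref{prop:S0}. By Proposition~\ref{prop:versal},
every small deformation of the triple point of $S_0$ is realized by quintics
which keep the $15$ cusps. We use the deformation
\begin{equation}
\label{eq:local}
 x^3+y^3+(z+\varepsilon)^3-3xy(z+\varepsilon)+z^4-cz^3=0,
\end{equation}
which is $T_{3,3,4}$ for $(\varepsilon,c)=(0,1)$.

\begin{theorem}
\label{thm:node}
There are quintic surfaces in $\mathbb P^3$ with exactly $18$ ordinary cusps,
one node and no other singularities. They form a smooth family with three
moduli.
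\end{theorem}

\begin{proof}
The first four terms of \eqref{eq:local} are a product of three linear
factors. For $\varepsilon\ne0$, two of these factors and $z$ are local
coordinates at each of the points $(\omega\varepsilon,\omega^2\varepsilon,0)$
with $\omega^3=1$. These three points are cusps. For small $s>0$ put
\[
 z_0=3s(1+s)^2,\qquad \varepsilon=sz_0,\qquad c=(1+s)^2(1+4s).
\]
Then $z_0$ is a double root of $(1+\varepsilon/z)^3+z-c$, so $(0,0,z_0)$ is a
node of \eqref{eq:local}. We obtain a normal quintic with $18$ cusps and a
node. It has no other singular point by Theorem~\ref{thm:bound}. The last
assertion follows from Proposition~\ref{prop:versal}.
\end{proof}

Smoothing the node recovers the existence theorem of \cite{BoRi}. We obtain
further families by passing through an ordinary triple point, which splits
into three cusps in twelve ways.

\begin{theorem}
\label{thm:codes}
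Among the quintics with singular set $18\mathsf A_2$ there are surfaces whose
cusp code is spanned by a word of weight $12$, surfaces whose code is spanned
by a word of weight $15$, and surfaces whose code has dimension $2$. Hence
their moduli space, which has pure dimension $4$, has at least three connected
components.
\end{theorem}

\begin{proof}
Take $\varepsilon=0$ and $c\ne1$ close to $1$ in \eqref{eq:local}. We get a
quintic $S_1$ with $15$ cusps and a triple point, isomorphic to the cone over
a smooth cubic $E_1$ close to $E$. Let
\[
 \rho\colon V=H^1\bigl((S_1)_{\rm reg},\mathbb F_3\bigr)\longrightarrow
 W\simeq\mathbb F_3^3
\]
be the restriction to the link of the triple point. Put
$W_0=H^1(E_1,\mathbb F_3)\subset W$. The cube roots of the nine flex tangents
of $E_1$ define the nine classes of $W$ with value $1$ on a fibre of the link
over $E_1$.

Let $l$ be one of the twelve lines through three flexes, and let $l_1,l_2,l_3$
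be the tangents there. They are not concurrent, since $E_1$ is close to a
nodal cubic and so is not equianharmonic. The cone has equation
$l_1l_2l_3=l^3$. Its deformation
\[
 l_1l_2l_3=(l+\eta)^3
\]
is the cubic surface with three cusps, minus a smooth plane section. Its units
are constant, and its class group is $(\mathbb Z/3)^2$, generated by the three
lines. So the group $H^1$ of its smooth locus is spanned by the cube roots of
the $l_i$, and it restricts isomorphically onto a plane $W_l\subset W$. The
$W_l$ are all the planes other than $W_0$. A non-zero class of $W_l$ is
ramified at three of the new cusps if it lies in $W_0$, and at two otherwise.

By Proposition~\ref{prop:versal}, each $l$ gives a quintic $S_l$ with $18$
cusps. By Mayer--Vietoris,
\begin{equation}
\label{eq:MV}
 \mathcal C(S_l)=\rho^{-1}(W_l).
\end{equation}

We next compute $V_0=\rho^{-1}(W_0)$. Let $Y_0,Y_1$ be the double planes
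obtained by projecting $S_0,S_1$ from their triple points. The surface $Y_1$
is an equisingular deformation of $Y_0$, and
$V_0=H^1((Y_1)_{\rm reg},\mathbb F_3)$. On $Y_0$ the discriminant of $Q$ is a
square, so the roots of $Q$ define a cyclic triple cover. It is branched
exactly at the $12$ total points. It is non-trivial over $E$, because the
roots of $g_1,g_2,g_3$ are permuted cyclically at the node. Since
$\pi_1(E_1)\to\pi_1(E)$ is surjective, we get a class $M\in V_0$ which is
ramified at $12$ cusps and has $\rho(M)\ne0$.

By \eqref{eq:MV} and Theorem~\ref{thm:bound}, a non-zero class $L\in V_0$ is
ramified at $9$, $12$ or $15$ cusps of $Y_1$. In the first case
$K_{Y_1}\pm L$ would have Euler characteristic $4-3=1$, and would be
effective. The sum of these two divisors would give a conic through $9$ cusps
of an irreducible octic, against B\'ezout's theorem. So all weights in $V_0$
are at least $12$. As $4\cdot12>3\cdot15$, we get $V_0=\langle M\rangle$.

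Thus $\rho$ is injective and $\dim V\le2$. By Theorem~\ref{thm:bound}, the
code $\mathcal C(S_l)$ is non-zero even when $\rho(M)\notin W_l$. So
$\dim V=2$, and $\rho(V)=W_{l_0}$ for some $l_0$. The code of $S_{l_0}$ is
$V$, and by Theorem~\ref{thm:bound} it has words of weight $12$ and words of
weight $15$.

For any non-zero $v\in V$, four planes of $W$ contain $\rho(v)$, so we can
choose $l\ne l_0$ with $\rho(v)\in W_l$. Then
$\mathcal C(S_l)=\langle v\rangle$, and $v$ has the same weight on $S_l$ as on
$S_{l_0}$. This gives the three codes. The code is constant on each connected
component of the moduli space.
\end{proof}

\end{document}
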